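\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of third order estimates]{A short proof of the third order estimates for solutions to $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation
$$-\Delta_p u=f(x)\quad\text{in }\Omega,$$
with $p$ near $2$, we give a short proof of the third order estimates of Baratta, Sciunzi and Vuono and of their results on the stress field. It rests on one energy inequality, applied to $\nabla u$ and then to $D^2u$, and uses no approximating problem. The third order estimates come out for a larger range of exponents, with no sign condition on $f$.
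\end{abstract}

\maketitle

\section{Introduction}

This note concerns weighted bounds for the third derivatives of solutions of
\begin{equation}\label{eq}
-\Delta_p u=-\dv(|\nabla u|^{p-2}\nabla u)=f(x)\quad\text{in }\Omega,
\end{equation}
where $p>1$ and $\Omega\subset\R^n$, $n\ge2$, is a domain. Throughout, $u\in C^{1,\beta}_{loc}(\Omega)$ is a weak solution, that is,
$$\int_\Omega|\nabla u|^{p-2}(\nabla u,\nabla\psi)\,dx=\int_\Omega f\psi\,dx\qquad\text{for all }\psi\in C_c^\infty(\Omega).$$
For locally bounded $f$ the H\"older continuity of $\nabla u$ is automatic \cite{DB,T}. Further regularity may be lost on the critical set $Z_u=\{\nabla u=0\}$.

Weighted $L^2$ bounds for $D^2u$ were obtained by Damascelli and Sciunzi \cite{DS}. For the Sobolev regularity of the stress field $|\nabla u|^{p-2}\nabla u$ see \cite{CM,GM}, and for $W^{2,q}$ estimates with $p$ near $2$ see \cite{BC,MRS}. The third order estimates are due to Baratta, Sciunzi and Vuono \cite{BSV}. Their work was continued in \cite{IV,ISV}, where local bounds and estimates of higher order are proved for $|p-2|$ small enough. Results on third derivatives for the homogeneous equation in dimension three appear in \cite{K}.

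Our aim is to prove the four main theorems of \cite{BSV} by a much shorter argument. As there, the range of $p$ is expressed through a constant $C(n,q)$ for which the Calder\'on--Zygmund inequality
\begin{equation}\label{CZ}
\|D^2w\|_{L^q(\R^n)}\le C(n,q)\|\Delta w\|_{L^q(\R^n)},\qquad w\in C_c^\infty(\R^n),
\end{equation}
holds. By scaling and density, it makes no difference to require \eqref{CZ} for $w\in W^{2,q}_0$ of a bounded domain instead. For $q\ge2$ the condition on $p$ is
\begin{equation}\label{range}
2-\frac1{C(n,q)}<p<\min\Big\{2+\frac1{q-1},\,2+\frac1{C(n,q)}\Big\}.
\end{equation}
We begin with the second order regularity of vector fields of stress type.

\begin{thm}\label{thm:W21}
Let $q\ge4$, let $p$ satisfy \eqref{range}, and let $f\in W^{2,q/(q-1)}_{loc}(\Omega)\cap C^{1,\beta'}_{loc}(\Omega)$. Let
$$\alpha>1+\frac{2(3-p)}{q-2},$$
with equality allowed if $q=4$. Then
$$|\nabla u|^{k-1}\nabla u\in W^{2,1}_{loc}(\Omega,\R^n)$$
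for every $k\ge(p+\alpha)/2$. If $|f|\ge\tau>0$ in $\Omega$, this holds for every $k>(\alpha+1)/2$.
\end{thm}

In \cite{BSV} the next result is derived from the third order estimates, for $\tilde\alpha\ge3$ and $f\in W^{2,2(\tilde\alpha-1)/3}_{loc}\cap C^{1,\beta'}_{loc}$. We shall see that third derivatives are not needed for it.

\begin{thm}\label{thm:stress}
Let $\tilde\alpha\ge2$, $q=2(\tilde\alpha-1)$ and $f\in W^{1,1}_{loc}(\Omega)\cap C^{0,\beta'}_{loc}(\Omega)$. If
$$\max\Big\{2-\frac1{2\tilde\alpha-1},\,2-\frac1{C(n,q)}\Big\}<p\le2,$$
then $|\nabla u|^{p-2}\nabla u\in W^{1,\tilde\alpha}_{loc}(\Omega,\R^n)$.
\end{thm}

Both proofs use the local form, given in \cite{BSV}, of a theorem of Mercuri, Riey and Sciunzi \cite{MRS}. We prove it as well.

\begin{thm}\label{thm:W2q}
Let $q\ge2$, let $p$ satisfy \eqref{range}, and let $f\in W^{1,1}_{loc}(\Omega)\cap C^{0,\beta'}_{loc}(\Omega)$. Then $u\in W^{2,q}_{loc}(\Omega)$.
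\end{thm}

The central statement is the following.

\begin{thm}\label{thm:main}
Let $\gamma>0$ and $q\ge3+\gamma$, let $p$ satisfy \eqref{range}, and let $f\in W^{2,q/(q-\gamma)}_{loc}(\Omega)\cap C^{1,\beta'}_{loc}(\Omega)$. Let
\begin{equation}\label{alpha}
\alpha>\alpha_*:=1+\frac{(1+\gamma)(3-p)}{q-2},
\end{equation}
with equality allowed if $q=3+\gamma$. Then, for every $\tilde\Omega\subset\subset\Omega$,
\begin{equation}\label{main}
\int_{\tilde\Omega\setminus(Z_u\cup\{D^2u=0\})}|\nabla u|^{p-2+\alpha}|D^2u|^{\gamma-1}|D^3u|^2\,dx\le C,
\end{equation}
where $C=C(\gamma,\alpha,p,q,n,f,\tilde\Omega,\|\nabla u\|_{L^\infty_{loc}(\Omega)})$. If $\gamma\ge1$, the integral may be taken over $\tilde\Omega\setminus Z_u$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains Theorems 1.4 and 3.2 of \cite{BSV}. They assume \eqref{range}, the same regularity of $f$, and $\gamma>\max\{(p-2)/(p-1),2-p\}$, which forces $\gamma>0$. Their conditions on $\alpha$ involve a recursive sequence whose closed form is $q_N=2+2^N(1+\gamma)$, so that
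$$\alpha_*=1+\frac{3-p}{2^N}\cdot\frac{q_N-2}{q-2}.$$
For $f$ of strict sign they require $q_N<q\le q_{N+1}$ and
$$\alpha>\alpha_N:=\frac{q-q_N}{2^Nq}(1-p)+\frac{3-p}{2^N}+1.$$
This implies \eqref{alpha}, because by \eqref{range}
$$\alpha_N-\alpha_*=\frac{(q-q_N)\big(1-(p-2)(q-1)\big)}{2^{N-1}q(q-2)}>0.$$
For general $f$ they require $q_N\le q<q_{N+1}$ and $\alpha>1+(3-p)/2^N$, with equality allowed if $N=0$. This threshold equals $\alpha_*$ if $q=q_N$ and exceeds it if $q>q_N$, so these cases are covered too. Taking $\gamma=1$, we see that Theorem \ref{thm:W21} contains \cite[Theorem 1.1]{BSV}.
\end{rem}

From \cite{BSV} we keep the plan of testing the twice differentiated equation and reducing \eqref{main} to the integrability of $|\nabla u|^{p+\alpha-4}|D^2u|^{3+\gamma}$. Three changes make the proof short.

First, all derivatives of $u$ solve linear equations with the same principal part. If the vector of derivatives is written in polar form, the energy splits into two nonnegative terms for every $\gamma>0$. One inequality (Lemma \ref{lem:energy}) then yields both the Hessian estimate of \cite{DS} and the third order estimate, with no distinction of cases in $p$ or $\gamma$. Radial test functions of this kind are classical for systems, see \cite{U}, and the truncation near $Z_u$ follows \cite{DS}.

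Second, we work with $u$ itself. The absorption argument of \cite{MRS,BSV} for regularized solutions is replaced by a Neumann series, as in the $L^q$ theory of Cordes-type equations \cite{Ca}.

Third, one H\"older inequality replaces both the iteration over $q_N$ and the estimate for $1/|\nabla u|$ used in \cite{BSV}. This removes the sign condition from Theorem \ref{thm:main}.

Section \ref{sec:prelim} contains the two facts that we quote, from Schauder and Calder\'on--Zygmund theory, and proves the energy inequality and the other preliminaries. The four theorems are proved in Section \ref{sec:main}.

\section{Notation and preliminary results}\label{sec:prelim}

\noindent{\bf Notation.} We write $u_i,u_{ij}$ for partial derivatives and use Euclidean norms for vectors and tensors. We put
$$U=\Omega\setminus Z_u,\qquad \omega=|\nabla u|^{p-2}\quad\text{in }U.$$
Expressions involving $D^2u$, $D^3u$ or negative powers of $|\nabla u|$ are computed classically in $U$ and extended by zero to $Z_u$. Constants $C$ may change from line to line, but never depend on the truncation parameters $\delta,\varepsilon$. Every local integrability statement below comes with a bound that depends on $u$ only through $\|\nabla u\|_{L^\infty_{loc}(\Omega)}$.

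We fix $\chi\in C^\infty(\R)$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For every $b\in\R$,
\begin{equation}\label{chi}
\big|D^j_\xi\big(\chi(|\xi|/\varepsilon)|\xi|^b\big)\big|\le C|\xi|^{b-j},\qquad j=0,1,2,\quad \xi\ne0,\quad\varepsilon>0,
\end{equation}
since $\varepsilon\le|\xi|\le2\varepsilon$ wherever a derivative falls on $\chi$.

\medskip
We quote two classical facts. The first is Schauder regularity away from the critical set, where the equation is locally uniformly elliptic: if $f\in C^{m,\beta'}_{loc}(\Omega)$ with $m\in\{0,1\}$, then $u\in C^{m+2}(U)$. It follows from \cite[Theorem 8.32]{GT}, applied to difference quotients, and \cite[Theorem 6.17]{GT}.

The second is that the operator $R=D^2\Delta^{-1}$, with Fourier symbol $\xi\otimes\xi/|\xi|^2$, is bounded on $L^q(\R^n)$ for $1<q<\infty$ \cite[Chapters II and III]{St}. The space $\Delta C_c^\infty(\R^n)$ is dense in $L^q(\R^n)$, because a function in $L^{q'}(\R^n)$ annihilating it is harmonic and hence zero. So \eqref{CZ} and Plancherel's theorem give
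\begin{equation}\label{riesz}
\|Rh\|_{L^q}\le C(n,q)\|h\|_{L^q},\qquad \|Rh\|_{L^2}=\|h\|_{L^2}\qquad\text{for }h\in L^2\cap L^q.
\end{equation}

Let $a(\xi)=|\xi|^{p-2}\xi$ and $A=Da(\nabla u)$ in $U$. The matrix $A$ is symmetric, and its eigenvalues are $\omega$ and $(p-1)\omega$. The following lemma contains the only energy estimate of the paper.

\begin{lem}\label{lem:energy}
Let $W\in C^1(U,\R^m)$, $F\in C(U,\R^{m\times n})$ and $g\in L^1_{loc}(U,\R^m)$ satisfy, in the sense of distributions,
\begin{equation}\label{system}
-\dv(A\nabla W^j+F^j)=g^j\quad\text{in }U,\qquad j=1,\dots,m.
\end{equation}
Let $\gamma>0$ and $\zeta\in C^1_c(\Omega)$, and suppose that either $\supp\zeta\subset U$ or $W=\nabla u$. Set $P=\{x\in U:W(x)\ne0\}$. Then
$$\int_P\zeta^2\omega\,|W|^{\gamma-1}|DW|^2\,dx\le C(p,\gamma)\int_P E\,dx,$$
where
$$E=\omega|\nabla\zeta|^2|W|^{\gamma+1}+\zeta^2\omega^{-1}|F|^2|W|^{\gamma-1}+\zeta^2|g|\,|W|^\gamma.$$
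\end{lem}

\begin{proof}
In $P$ write $W=\rho\nu$ with $\rho=|W|$. Since $|\nu|=1$, we have $\sum_j\nu^j\nabla\nu^j=0$, and therefore
$$\sum_j\nu^j\nabla W^j=\nabla\rho,\qquad|DW|^2=|\nabla\rho|^2+\rho^2|D\nu|^2.$$
For $\delta>0$ let $P_\delta=\{x\in U:\rho(x)>\delta\}$, and in $P_\delta$ set
$$\phi=\rho^\gamma-\delta^\gamma,\qquad Q_\delta=\rho^{\gamma-1}|\nabla\rho|^2+\phi\rho|D\nu|^2.$$
We have $\nabla W^j=\nu^j\nabla\rho+\rho\nabla\nu^j$ and $\nabla(\phi\nu^j)=\gamma\rho^{\gamma-1}\nu^j\nabla\rho+\phi\nabla\nu^j$. The mixed terms vanish on summing over $j$, so
$$\sum_j\big(A\nabla W^j,\nabla(\phi\nu^j)\big)=\gamma\rho^{\gamma-1}(A\nabla\rho,\nabla\rho)+\phi\rho\sum_j(A\nabla\nu^j,\nabla\nu^j)\ge c\,\omega Q_\delta,$$
with $c=\min\{1,\gamma\}\min\{1,p-1\}$. Also, $0\le\phi\le\rho^\gamma$ gives
\begin{equation}\label{aux}
|D(\phi\nu)|^2\le C\rho^{\gamma-1}Q_\delta,\qquad\phi^2|\nabla\rho|^2\le\rho^{\gamma+1}Q_\delta.
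\end{equation}

Under either hypothesis, $P_\delta\cap\supp\zeta$ is relatively compact in $U$. Hence $\zeta^2\phi\nu^j$, extended by zero outside $P_\delta$, is Lipschitz with compact support in $U$, and may be used as a test function in \eqref{system}. Summing over $j$ and using \eqref{aux}, we get
\begin{align*}
c\int_{P_\delta}\zeta^2\omega Q_\delta\,dx
&\le\int_{P_\delta}\Big(\zeta^2|F||D(\phi\nu)|+2|\zeta||\nabla\zeta|\,\phi\,\big(|A\nabla\rho|+|F|\big)+\zeta^2\phi|g|\Big)dx\\
&\le C\int_{P_\delta}\Big((\zeta^2\omega Q_\delta)^{1/2}E^{1/2}+E\Big)dx.
\end{align*}
Here $2|\zeta||\nabla\zeta|\phi|F|$ is bounded by the sum of the first two terms of $E$. The left side is finite, so Young's inequality yields $\int_{P_\delta}\zeta^2\omega Q_\delta\le C\int_PE$. As $\delta\downarrow0$, the functions $Q_\delta\mathbf 1_{P_\delta}$ increase to $\rho^{\gamma-1}|DW|^2$ in $P$. The claim follows by monotone convergence.
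\end{proof}

The choice $W=\nabla u$ gives the Hessian estimate of \cite{DS}.

\begin{prop}\label{prop:hess}
If $f\in W^{1,1}_{loc}(\Omega)\cap C^{0,\beta'}_{loc}(\Omega)$, then
$$|\nabla u|^s|D^2u|^2\in L^1_{loc}(\Omega)\qquad\text{for every }s>p-3.$$
\end{prop}

\begin{proof}
Differentiating \eqref{eq} gives $-\dv(A\nabla u_i)=f_i$ in $U$. Apply Lemma \ref{lem:energy} with $W=\nabla u$, $F=0$, $g=\nabla f$ and $\gamma=s-p+3>0$. For every $\zeta\in C_c^1(\Omega)$,
\[
\int_U\zeta^2|\nabla u|^s|D^2u|^2\,dx\le C\int_\Omega\big(|\nabla\zeta|^2|\nabla u|^{p-1+\gamma}+\zeta^2|\nabla f||\nabla u|^\gamma\big)\,dx<\infty.\qedhere
\]
\end{proof}

The last lemma turns bounds in $U$ into Sobolev regularity across $Z_u$.

\begin{lem}\label{lem:across}
Let $k>0$, $1\le r<\infty$ and $V=|\nabla u|^{k-1}\nabla u$.
\begin{itemize}
\item[(i)] If $u\in C^2(U)$ and $|\nabla u|^{k-1}|D^2u|\in L^r_{loc}(\Omega)$, then $V\in W^{1,r}_{loc}(\Omega,\R^n)$ and $DV=0$ a.e.\ on $Z_u$.
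\item[(ii)] If in addition $u\in C^3(U)$ and $|\nabla u|^{k-2}|D^2u|^2+|\nabla u|^{k-1}|D^3u|\in L^1_{loc}(\Omega)$, then $V\in W^{2,1}_{loc}(\Omega,\R^n)$.
\end{itemize}
\end{lem}

\begin{proof}
The field $V_\varepsilon=\chi(|\nabla u|/\varepsilon)V$ vanishes near $Z_u$, so it is of class $C^1(\Omega)$ in case (i) and $C^2(\Omega)$ in case (ii). By \eqref{chi} and the chain rule,
$$|DV_\varepsilon|\le C|\nabla u|^{k-1}|D^2u|,\qquad|D^2V_\varepsilon|\le C\big(|\nabla u|^{k-2}|D^2u|^2+|\nabla u|^{k-1}|D^3u|\big).$$
Near any point of $U$ we have $V_\varepsilon=V$ for small $\varepsilon$. Thus $V_\varepsilon$ and these derivatives converge pointwise in $\Omega$, with limit zero on $Z_u$. By dominated convergence, $V_\varepsilon\to V$ in $W^{1,r}_{loc}$ in case (i), and in $W^{2,1}_{loc}$ in case (ii).
\end{proof}

\section{Main results}\label{sec:main}

Since $q\ge2$, condition \eqref{range} implies $p<3$. We shall use the inequality $p<2+1/(q-1)$ in the equivalent form
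\begin{equation}\label{pq}
(p-2)(q-2)<3-p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:W2q}]
Proposition \ref{prop:hess} with $s=0$ and Lemma \ref{lem:across}(i) with $k=1$ show that $u\in W^{2,2}_{loc}(\Omega)$, with weak Hessian equal to zero a.e.\ on $Z_u$. Let $e=\nabla u/|\nabla u|$ in $U$ and $e=0$ in $\R^n\setminus U$, and define the linear operator
$$Lv=\Delta v+(p-2)(D^2v\,e,e).$$
Then $Lu=0$ a.e.\ on $Z_u$, while \eqref{eq} reads
\begin{equation}\label{nondiv}
-Lu=f|\nabla u|^{2-p}\quad\text{in }U.
\end{equation}
We bound $q-2$ factors of $|Lu|^q$ by \eqref{nondiv}, and the other two by $|Lu|\le C|D^2u|$:
$$|Lu|^q\le C|f|^{q-2}|\nabla u|^{(2-p)(q-2)}|D^2u|^2.$$
By \eqref{pq} and Proposition \ref{prop:hess}, $Lu\in L^q_{loc}(\Omega)$.

Take a ball $B\subset\subset\Omega$ with centre $x_0$ and $\eta\in C_c^\infty(B)$, and let $v=\eta\,(u-u(x_0))\in W^{2,2}(\R^n)$. The difference $Lv-\eta Lu$ is supported in $B$ and bounded by $C\|\nabla u\|_{L^\infty(B)}$. Hence $Lv\in L^2\cap L^q(\R^n)$. Since $D^2v=R\Delta v$, we have
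$$(I-T)\Delta v=Lv,\qquad\text{where }Th=(2-p)\big((Rh)e,e\big).$$
By \eqref{riesz}, the norm of $T$ is at most $|p-2|<1$ on $L^2$, and at most $|p-2|C(n,q)<1$ on $L^q$. The first bound gives $\Delta v=\sum_{j\ge0}T^j(Lv)$ in $L^2$. The second shows that this series converges in $L^q$ too. Therefore
\[
\|D^2v\|_{L^q}\le C(n,q)\|\Delta v\|_{L^q}\le\frac{C(n,q)}{1-|p-2|C(n,q)}\,\|Lv\|_{L^q}.
\]
As $B$ and $\eta$ are arbitrary, $u\in W^{2,q}_{loc}(\Omega)$.
\end{proof}

When $f\in W^{2,1}_{loc}(\Omega)\cap C^{1,\beta'}_{loc}(\Omega)$, the field $a(\nabla u)$ is of class $C^2(U)$. Differentiating \eqref{eq} twice, we obtain
\begin{equation}\label{second}
-\dv(A\nabla u_{ij}+F^{ij})=f_{ij}\quad\text{in }U,\qquad F^{ij}=D^2a(\nabla u)[\nabla u_i,\nabla u_j],
\end{equation}
in the sense of distributions. All we need to know about $F$ is that, by the homogeneity of $a$,
\begin{equation}\label{F}
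\omega^{-1}|F|^2\le C|\nabla u|^{p-4}|D^2u|^4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta\in C_c^\infty(\Omega)$ equal $1$ on $\tilde\Omega$, and set
$$\zeta=\eta\,\chi(|\nabla u|/\varepsilon)\,|\nabla u|^{\alpha/2}\in C^1_c(U).$$
By \eqref{chi},
$$\zeta^2\le\eta^2|\nabla u|^\alpha,\qquad|\nabla\zeta|^2\le C\big(|\nabla\eta|^2|\nabla u|^\alpha+\eta^2|\nabla u|^{\alpha-2}|D^2u|^2\big).$$
Apply Lemma \ref{lem:energy} to \eqref{second}, with $W=D^2u$ and $g=D^2f$, use \eqref{F}, and let $\varepsilon\to0$. By Fatou's lemma, the integral in \eqref{main} is at most
\begin{multline*}
C\int_U\Big(|\nabla\eta|^2|\nabla u|^{p+\alpha-2}|D^2u|^{1+\gamma}+\eta^2|\nabla u|^\alpha|D^2f||D^2u|^\gamma\\
+\eta^2|\nabla u|^{p+\alpha-4}|D^2u|^{3+\gamma}\Big)dx.
\end{multline*}
By Theorem \ref{thm:W2q}, $D^2u\in L^q_{loc}(\Omega)$. As $\alpha>1$, the powers of $|\nabla u|$ in the first two terms are locally bounded. The first term is then integrable because $1+\gamma<q$. The second is integrable by H\"older's inequality, because $D^2f\in L^{q/(q-\gamma)}_{loc}(\Omega)$.

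It remains to bound the third term. If $q=3+\gamma$, then $\alpha\ge\alpha_*=4-p$, so the power of $|\nabla u|$ is again locally bounded and the term is integrable. If $q>3+\gamma$, put
$$\theta=\frac{1+\gamma}{q-2}\in(0,1),\qquad s=\frac{p+\alpha-4}{1-\theta},$$
so that
$$|\nabla u|^{p+\alpha-4}|D^2u|^{3+\gamma}=\big(|\nabla u|^s|D^2u|^2\big)^{1-\theta}\big(|D^2u|^q\big)^\theta.$$
The inequality $s>p-3$ is equivalent to $\alpha>1+\theta(3-p)$, which is \eqref{alpha}. So the product is locally integrable by Proposition \ref{prop:hess} and H\"older's inequality. This proves \eqref{main}.

Finally, $D^2u\in C^1(U)$, so $D^3u=0$ a.e.\ on $U\cap\{D^2u=0\}$. For $\gamma\ge1$ this set may therefore be included in the integral.
\end{proof}

The two results on the stress field now follow from Lemma \ref{lem:across}.

\begin{proof}[Proof of Theorem \ref{thm:W21}]
In both cases of the statement, $p>1$ and \eqref{pq} give
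$$k>\frac{\alpha+1}2\ge1+\frac{3-p}{q-2}>\max\{1,p-1\}.$$
Hence $|\nabla u|^{k-1}|D^2u|\in L^1_{loc}(\Omega)$ by Theorem \ref{thm:W2q}, and $|\nabla u|^{k-2}|D^2u|^2\in L^1_{loc}(\Omega)$ by Proposition \ref{prop:hess}. In $U$ we have
$$2|\nabla u|^{k-1}|D^3u|\le|\nabla u|^{p-2+\alpha}|D^3u|^2+|\nabla u|^{2k-p-\alpha}.$$
The first term on the right is in $L^1_{loc}(\Omega)$ by Theorem \ref{thm:main} with $\gamma=1$. The second is locally bounded if $k\ge(p+\alpha)/2$. If instead $|f|\ge\tau$, then \eqref{nondiv} gives $\tau\le C|\nabla u|^{p-2}|D^2u|$ in $U$, and so
$$|\nabla u|^{2k-p-\alpha}\le C\tau^{-2}|\nabla u|^{2k-\alpha+p-4}|D^2u|^2\quad\text{in }U.$$
For $k>(\alpha+1)/2$ the exponent on the right exceeds $p-3$, and Proposition \ref{prop:hess} applies. In either case Lemma \ref{lem:across}(ii) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stress}]
Since $q=2(\tilde\alpha-1)$,
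$$2\big(|\nabla u|^{p-2}|D^2u|\big)^{\tilde\alpha}\le|\nabla u|^{2\tilde\alpha(p-2)}|D^2u|^2+|D^2u|^q.$$
The assumption $p>2-1/(2\tilde\alpha-1)$ says precisely that $2\tilde\alpha(p-2)>p-3$, and \eqref{range} holds because $2-1/C(n,q)<p\le2$. So the right side is in $L^1_{loc}(\Omega)$ by Proposition \ref{prop:hess} and Theorem \ref{thm:W2q}. We conclude by Lemma \ref{lem:across}(i), with $k=p-1$ and $r=\tilde\alpha$.
\end{proof}

\end{document}
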